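\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{On abelian periodicity of binary purely morphic words:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filimonova and Puzynina recently determined which binary morphisms generate abelian periodic words. We give a short self-contained proof of their theorem. All three of its cases follow from one lemma: if an additive function on words is invariant under the morphism and has finitely many values on prefixes of the fixed point, then its values on the prefixes followed by the first letter form a finite group. We also bound the exponent in their criterion when a preperiod is allowed, which answers one of their questions.
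\end{abstract}

\section*{Introduction}

This paper is about abelian periodicity of fixed points of binary morphisms. We write $u\sim_{ab}v$, and call $u$ and $v$ \emph{abelian equivalent}, when every letter occurs in $u$ as often as in $v$. An infinite word is \emph{abelian periodic} if, after some finite prefix, it splits into words from one abelian class. The survey \cite{FiP} gives background on abelian properties of words.

Ordinary periodicity of a word generated by a morphism is decidable, by theorems of Harju and Linna \cite{HL} and of Pansiot \cite{Pan}. The abelian version of the problem was taken up by Filimonova and Puzynina \cite{FP}. Their answer for two letters depends on the eigenvalue $\theta_2$ of smaller absolute value of the matrix of the morphism.

\begin{theorem}[{\cite[Theorem 1]{FP}}]\label{th:main}
Let $x=f^\omega(a)$, where $f$ is a nonerasing morphism on $\{a,b\}$ prolongable on $a$.
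\begin{enumerate}
\item For primitive $f$ with $\theta_2\neq0$, the word $x$ is abelian periodic exactly when $f(a)=a(ba)^k$ and $f(b)=b(ab)^m$ for some integers $k,m$.
\item For primitive $f$ with $\theta_2=0$, the word $x$ is abelian periodic exactly when, for some $K$, there are factorizations $f^K(a)=uv$ and $f^K(b)=u'v'$ in which $u\sim_{ab}u'$ and the words $vu$, $v'u'$ are abelian periodic with abelian equivalent periods.
\item For non-primitive $f$, the word $x$ is abelian periodic exactly when it is periodic.
\end{enumerate}
\end{theorem}

The condition on the finite words $vu$ and $v'u'$ means that both are concatenations of words abelian equivalent to one nonempty word $z$. The word ``periodic'' allows a preperiod, as the morphism $a\mapsto ab$, $b\mapsto b$ shows it must.

The proof in \cite{FP}, the only one we know of, treats the three parts by different methods. Part~1 uses letter frequencies, Adamczewski's theorem on balance \cite{Ad}, and a separate study of $\theta_2=\pm1$. Part~3 uses the classification of abelian complexities of binary purely morphic words \cite{BFR,Wh}. Part~2, the longest, normalizes $f$ by conjugation and then constructs occurrences of factors in prescribed residue classes, with cases according to which of $aa$ and $bb$ occur.

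We derive all three parts from Lemma~\ref{lem:group} below, and use no external result about words. For $\theta_2\ne0$ the lemma is applied to a weighted count of letters, and it gives a finite subgroup of $\Z$, which must be trivial. For $\theta_2=0$ it is applied to the length of $f^K(u)$ modulo the abelian period, where $K$ makes the matrix of $f^K$ idempotent modulo that period.

Several ingredients come from earlier work. Weighted counts of letters and their graphs are used in \cite{AP,FP}, and the intermediate goal of Proposition~\ref{pr:zero} is taken from \cite[Section 3.2]{FP}. The argument for the first part of Lemma~\ref{lem:group} is the one that Puzynina and Schavelev \cite[Lemma 2]{PS} use for Parikh vectors modulo an integer, for morphisms with invertible matrix. The lemma is also an elementary relative of Dekking's height \cite{De} and Host's coboundaries \cite{Ho}; Berth\'e and Cecchi Bernales \cite[Theorem 1.2]{BC} connect balance with return words in a similar way. Our contribution is the reduction of the whole of Theorem~\ref{th:main} to this one step.

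For purely abelian periodic words, \cite[Theorem 2]{FP} gives $K\le(|f(a)|+|f(b)|)^{m+n-2}$ in part~2, with $m$ and $n$ as below. A bound in the presence of a preperiod is left open there. We add the following result, on which the proof of Theorem~\ref{th:main} does not depend.

\begin{theorem}[Upper bound on $K$]\label{th:bound}
Let $f$ be as in part~2 of Theorem~\ref{th:main}, and write $|f(a)|=nq$, $|f(b)|=mq$ with $\gcd(m,n)=1$. If $x$ is abelian periodic, one can take $K<2^{m+n}$. If $x$ is purely abelian periodic, one can take $K\le m+n$ with $u$ and $u'$ empty.
\end{theorem}

Section~\ref{sec:prelim} contains the notation and the two lemmas common to all cases. Section~\ref{sec:nonzero} deals with $\theta_2\ne0$. Section~\ref{sec:zero} deals with $\theta_2=0$: the proof of Theorem~\ref{th:main} ends in Subsection~\ref{sub:proof}, and Theorem~\ref{th:bound} is proved in Subsection~\ref{sub:bound}.

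\section{Preliminaries and Notation}\label{sec:prelim}

Let $\N=\{0,1,2,\dots\}$. The number of letters $c$ in a word $u$ is $|u|_c$, and $P(u)=(|u|_a,|u|_b)^T$ is the \emph{Parikh vector} of $u$. A map $\varphi$ from $\{a,b\}^*$ to an abelian group is \emph{additive} if $\varphi(uv)=\varphi(u)+\varphi(v)$ for all $u,v$.

Throughout, $f$ is a nonerasing morphism on $\{a,b\}$ that is \emph{prolongable on $a$}, that is, $f(a)$ starts with $a$ and $|f(a)|\ge2$. Its matrix $M_f$ is defined by $P(f(u))=M_fP(u)$. The word $x=f^\omega(a)=x_0x_1\cdots$ is the limit of the words $f^k(a)$. It is fixed by $f$, so $f$ maps prefixes of $x$ to prefixes of $x$. We put $x[i,j)=x_i\cdots x_{j-1}$.

The morphism is \emph{primitive} if a power of $M_f$ is positive. In our setting this says that $f(a)$ contains $b$ and $f(b)$ contains $a$. In that case the powers of $f$ are primitive, and both letters occur infinitely often in $x=f^2(x)$.

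We say that $x$ has \emph{abelian period} $p\geq1$ with \emph{preperiod} $r$ if the words $x[r+ip,r+(i+1)p)$, $i\in\N$, are all abelian equivalent. If $r=0$, then $x$ is \emph{purely} abelian periodic.

\subsection{Weights}

A nonempty word $z$ defines an additive \emph{weight} $w$ and a \emph{height} function $h$ by
\[
w(u)=|z|_b\,|u|_a-|z|_a\,|u|_b,\qquad h(i)=w(x[0,i)).
\]
We have $w(z)=0$. Since $w(a)\ne w(b)$, two words of equal length are abelian equivalent if and only if their weights agree. In particular, \emph{if $h$ is constant on $r+p\N$, then $x$ has abelian period $p$ with preperiod $r$}. Most of our statements assume the following.

\medskip\noindent
\textbf{Condition 1.} The word $x$ has abelian period $p$ with preperiod $r$, the word $z=x[r,r+p)$ contains both letters, and $w$, $h$ are defined by this $z$.
\medskip

Under Condition~1, both letters occur infinitely often in $x$, and $w(a)>0>w(b)$. Moreover, $h$ is constant on $r+p\N$, so it takes finitely many values. We note a consequence for the word $x=(ab)^\omega$: here boundedness of $h$ gives $w(ab)=0$, so the factors of weight $0$ are those of even length.

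\begin{lemma}\label{lem:weight}
Under Condition~1, we have $\theta_2\in\{-1,0,1\}$ and $w(f(u))=\theta_2\,w(u)$ for every word $u$. If $\theta_2=0$, then $f$ is primitive.
\end{lemma}

\begin{proof}
The prefix $f(x[0,r+ip))$ of $x$ has weight $w(f(x[0,r)))+i\,w(f(z))$. As $h$ is bounded, $w(f(z))=0$. View $w$ as a linear form on $\mathbb{Q}^2$. Its kernel is spanned by $P(z)$, so $M_fP(z)=\lambda P(z)$, where $\lambda=|f(z)|/|z|>1$. Since $M_f$ preserves the kernel of $w$, we get $wM_f=\theta w$, where $\theta$ is the other eigenvalue. The prefixes $f^k(a)$ have weights $\theta^kw(a)$, and these take finitely many values. Hence $\theta\in\{-1,0,1\}$ and $\theta=\theta_2$.

If $\theta_2=0$, then the nonempty words $f(a)$ and $f(b)$ have weight $0$, so each contains both letters.
\end{proof}

\subsection{The key lemma}

\begin{lemma}\label{lem:group}
Let $g=f^K$ with $K\ge1$. Let $\varphi$ be an additive map that takes finitely many values on prefixes of $x$ and satisfies $\varphi(g(u))=\varphi(u)$ for all $u$. Put
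\[
R=\{\varphi(u)\mid ua\text{ is a prefix of }x\}.
\]
\begin{enumerate}
\item[(i)] The set $R$ is a finite group, and it contains $\varphi(ab^j)$ whenever $ab^ja$, $j\geq 0$, is a factor of $x$.
\item[(ii)] If $f$ is primitive and $x\ne(ab)^\omega$, then $R$ contains $\varphi(a)$ and $\varphi(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $ua$ and $va$ be prefixes of $x$. For large $k$ the word $g^k(a)$ starts with $va$, so $g^k(u)va$ is a prefix of $x$. Therefore $\varphi(u)+\varphi(v)\in R$. A nonempty finite subset of a group that is closed under addition is a subgroup. If $uab^ja$ is a prefix of $x$, then $\varphi(ab^j)=\varphi(uab^j)-\varphi(u)\in R$.

(ii) If $bb$ does not occur in $x$, then both $aba$ and $aa$ occur, because $x$ contains $b$ and is not $(ab)^\omega$. By (i), $R$ contains $\varphi(ab)$ and $\varphi(a)$, and hence $\varphi(b)$.

Otherwise $x$ has a prefix $ubb$. By primitivity, $g(b)$ has a prefix of the form $va$. Then $g(u)va$ and $g(ub)va$ are both prefixes of $x$, and subtracting the corresponding elements of $R$ gives $\varphi(b)\in R$. Some word $ab^ja$ occurs in $x$, so $\varphi(a)\in R$ by (i).
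\end{proof}

\section{The Case $\theta_2\neq0$}\label{sec:nonzero}

Here primitive and non-primitive morphisms are handled together.

\begin{proposition}\label{pr:nonzero}
Assume Condition~1 and $\theta_2\ne0$. Then $x=(ab^j)^\omega$ for some $j$. If $f$ is primitive, then $f(a)=a(ba)^k$ and $f(b)=b(ab)^m$ for some $k$ and $m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weight}, $\theta_2=\pm1$ and $w(f^2(u))=w(u)$ for all $u$. So Lemma~\ref{lem:group} applies with $g=f^2$ and $\varphi=w$. The group $R$ is a finite subgroup of $\Z$, that is, $R=\{0\}$. Thus every factor $ab^ja$ of $x$ satisfies $w(a)+jw(b)=0$, which determines $j$. As $a$ occurs infinitely often, $x=(ab^j)^\omega$.

Let $f$ be primitive. Since $w(a)\notin R$, Lemma~\ref{lem:group}(ii) forces $x=(ab)^\omega$. The factors $f(a)$ and $f(b)$ have nonzero weights, hence odd lengths. Their product is a prefix of $(ab)^\omega$, so they have the stated form.
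\end{proof}

\section{The Case $\theta_2=0$}\label{sec:zero}

For $K\ge1$, put $q_K=\gcd(|f^K(a)|,|f^K(b)|)$.

\subsection{Reduction of the period}

\begin{proposition}\label{pr:zero}
Assume Condition~1 and $\theta_2=0$. Then $h$ is constant on $r+q_K\N$ for some $K\ge1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weight}, $f$ is primitive and every word $f(u)$ has weight $0$. If $x=(ab)^\omega$, it follows that $q_1$ is even, and $K=1$ works. Assume that $x\ne(ab)^\omega$.

The powers of $M_f$ modulo $p$ form an ultimately periodic sequence, so $M_f^{2K}\equiv M_f^K\pmod p$ for some $K\ge1$. Put $g=f^K$ and $\varphi(u)=|g(u)|\bmod p$. Then $\varphi(g(u))=\varphi(u)$ for all $u$. By Lemma~\ref{lem:group}, the subgroup $R$ of $\Z/p\Z$ contains the residues of $|g(a)|$ and $|g(b)|$, and hence those of all multiples of $q_K$.

Let $j\in r+q_K\N$. Then the residue of $r-j$ lies in $R$, so $x$ has a prefix $ua$ with $|g(u)|\equiv r-j\pmod p$. Take $k\geq1$ so large that $g^k(a)$ starts with $x[0,j)$. Then
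\[
g^k(u)\,x[0,j)
\]
is a prefix of $x$. Its length is at least $r$ and is congruent to $|g(u)|+j\equiv r$ modulo $p$, so its weight is $h(r)$. On the other hand, $w(g^k(u))=0$, so its weight is $h(j)$. Thus $h(j)=h(r)$.
\end{proof}

The next lemma translates between heights and the condition in Theorem~\ref{th:main}. It holds for the weight defined by any $z$.

\begin{lemma}\label{lem:conj}
Let $y=uv$ be a nonempty word of weight $0$ whose length is divisible by $q$. Then $vu$ is a concatenation of words of length $q$ and weight $0$ if and only if every prefix of $y$ of length congruent to $|u|$ modulo $q$ has weight $w(u)$.
\end{lemma}

\begin{proof}
Since $y^\omega=u(vu)^\omega$, the first property says that all prefixes of $y^\omega$ with length in $|u|+q\N$ have weight $w(u)$. The weight of a prefix of $y^\omega$ depends only on its length modulo $|y|$, and $q$ divides $|y|$. So the second property says the same.
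\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sub:proof}

\emph{Necessity.} Let $x$ have abelian period $p$ with preperiod $r$. If $x[r,r+p)$ is a power of one letter, then $x$ is ultimately constant. In this case $f$ is not primitive and $x$ is periodic, as part~3 requires. So we may assume Condition~1.

If $\theta_2\ne0$, Proposition~\ref{pr:nonzero} gives the conclusion of part~1 for primitive $f$, and that of part~3 for non-primitive $f$.

If $\theta_2=0$, then $f$ is primitive by Lemma~\ref{lem:weight}. Take $K$ from Proposition~\ref{pr:zero}. In the factorization $x=f^K(x_0)f^K(x_1)\cdots$, every block has weight $0$ and starts at a multiple of $q_K$. Blocks of both kinds occur after position $r$. Hence every prefix of $f^K(a)$ or $f^K(b)$ of length congruent to $r$ modulo $q_K$ has weight $h(r)$. Write $f^K(a)=uv$ and $f^K(b)=u'v'$ with $|u|=|u'|=r\bmod q_K$. The words $u$ and $u'$ have the same length and weight, so $u\sim_{ab}u'$. By Lemma~\ref{lem:conj}, $vu$ and $v'u'$ split into words of length $q_K$ and weight $0$, and all such words are abelian equivalent.

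\medskip\noindent
\emph{Sufficiency.} A periodic word is abelian periodic, which settles part~3. In part~1 we have $f(ab)=(ab)^{k+m+1}$, so $x=(ab)^\omega$.

In part~2, let $vu$ and $v'u'$ split into words abelian equivalent to $z$. Put $q=|z|$ and use the weight defined by $z$. The blocks $f^K(a)$ and $f^K(b)$ have weight $0$ and lengths divisible by $q$. By Lemma~\ref{lem:conj}, each of their prefixes of length congruent to $|u|=|u'|$ modulo $q$ has weight $w(u)=w(u')$. Since $x$ is a concatenation of these blocks, $h$ is constant on $|u|+q\N$. Thus $x$ is abelian periodic. \qed

\subsection{Upper bound}\label{sub:bound}

We recode $x$ by a uniform morphism, following Dekking \cite{De} (see also \cite{ADQ} and \cite[Section 3.1]{FP}), and track the letters that appear along an arithmetic progression. Durand and Goyheneche \cite{DG} describe constant arithmetic subsequences of uniformly recurrent automatic words by finite automata, and the argument below is of the same kind.

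\begin{proof}[Proof of Theorem~\ref{th:bound}]
As $f$ is primitive, Condition~1 holds, with $r=0$ in the pure case. Every word $f(y)$ has weight $0$, so $|f^2(y)|=\lambda|f(y)|$, where $\lambda>1$ is the eigenvalue from the proof of Lemma~\ref{lem:weight}. It is an integer, being the trace of $M_f$. Hence $q_K=\lambda^{K-1}q$.

Cut $x$ into \emph{cells} $x[iq,(i+1)q)$. The $i$-th cell has \emph{type} $t_i=(c,j)$ if $x$ has a prefix $yc$, with $c$ a letter, such that $iq=|f(y)|+jq$ and $0\le jq<|f(c)|$. The set $T$ of types has $m+n$ elements, and each of them occurs infinitely often. There are maps $H_s\colon T\to\Z$ and $\delta_e\colon T\to T$ such that
\[
h(iq+s)=H_s(t_i)\quad(0\le s<q),\qquad t_{\lambda i+e}=\delta_e(t_i)\quad(0\le e<\lambda).
\]
Indeed, $w(f(y))=0$, so $h(iq+s)$ is the weight of the prefix of $f(c)$ of length $jq+s$. Also $(\lambda i+e)q=|f^2(y)|+(\lambda j+e)q$, so cell number $\lambda i+e$ of $x$ is cell number $\lambda j+e$ of $f(f(c))$, whose type depends only on $c$, $j$ and $e$.

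Let $0\le\rho<q_K$. Write $\rho=q\ell+s$ with $0\le s<q$, and let $e_1,\dots,e_{K-1}$ be the base-$\lambda$ digits of $\ell$, most significant first and with leading zeros allowed. Put $T_0=T$ and $T_k=\delta_{e_k}(T_{k-1})$. By the formulas above, the values of $h$ on $\rho+q_K\N$ form the set $H_s(T_{K-1})$, and each is taken infinitely often.

By Proposition~\ref{pr:zero}, $H_s$ is constant on $T_{K-1}$ for some $s$ and some sequence of digits. Keep $s$ and take a shortest such sequence. The nonempty sets $T_0,\dots,T_{K-1}$ are then distinct, since otherwise the digits between two equal sets could be deleted. So $K<2^{m+n}$. In the pure case we have $s=0$ and take a shortest suitable sequence of zeros. Then $T_0\supsetneq T_1\supsetneq\dots\supsetneq T_{K-1}$, so $K\le m+n$.

In both cases $h$ is constant on the corresponding progression $\rho+q_K\N$. The proof of necessity in Subsection~\ref{sub:proof}, with $\rho$ in place of $r$, gives the factorizations for this $K$, with $|u|=|u'|=\rho$.
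\end{proof}

\begin{corollary}
Given a nonerasing binary morphism $f$ prolongable on $a$, one can decide whether $f^\omega(a)$ is abelian periodic.
\end{corollary}

\begin{proof}
The condition in part~1 of Theorem~\ref{th:main} is checked by inspection. In part~2, Theorem~\ref{th:bound} leaves finitely many factorizations to test. For part~3, it is decidable whether $f^\omega(a)$ is ultimately periodic \cite{HL,Pan}.
\end{proof}

As an illustration, take the morphism $a\mapsto ab$, $b\mapsto bbaa$ studied in \cite[Section 3.1]{FP}, and suppose that $x$ is abelian periodic. Here $q=2$ and $\lambda=3$. Let $\alpha,\beta,\gamma$ be the types of the cells $ab$, $bb$, $aa$. The words $f^2(a)$ and $f^2(b)$ read $\alpha\beta\gamma$ and $\beta\gamma\beta\,\gamma\alpha\alpha$, so $\delta_0,\delta_1,\delta_2$ are permutations and $T_k=T$ for all $k$. On $(\alpha,\beta,\gamma)$, the values of $H_0$ and $H_1$ are nonzero multiples of $(0,0,-2)$ and $(1,-1,-1)$. Neither is constant, a contradiction.

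\section{Conclusion}

We have derived the characterization of Filimonova and Puzynina from a single closure property of prefixes of a fixed point, and have made it effective when a preperiod is allowed. We do not know whether the bound $2^{m+n}$ can be replaced by a polynomial one. Their question about larger alphabets is not settled here. The closure argument in Lemma~\ref{lem:group}(i) works over any alphabet, but Lemma~\ref{lem:weight} and Lemma~\ref{lem:group}(ii) rely on there being two letters.

\end{document}
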